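\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newcommand{\bba}{\mathbb{A}}\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbp}{\mathbb{P}}\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\Fo}{\hat F_\omega}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pr}{pr}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title[Normal subgroups and quasi-$p$ embedding problems]{Normal subgroups of the fundamental group of an affine curve and quasi-$p$ embedding problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth connected affine curve $C$ over a countable algebraically closed field of characteristic $p>0$, and a normal subgroup $N$ of $\pi_1(C)$ that lies in the fundamental group of every Artin--Schreier cover of large genus. We give a short proof that $N$ is a normal subgroup of a free profinite group of countable rank. This is the theorem of Pacheco, Stevenson and Zalesskii in its corrected form. Earlier proofs combine Pop's theorem on quasi-$p$ kernels with a patching construction for prime-to-$p$ kernels. We replace that construction by a commutator computation in a finite group. We also show that the corresponding assertion for characteristic subgroups is false, and prove it for fully invariant subgroups.
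\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is a countable algebraically closed field of characteristic $p>0$ and $C$ is a smooth connected affine $k$-curve. The group $\pi_1(C)$ is projective. It is not free, because it is infinitely generated while its maximal prime-to-$p$ quotient is finitely generated. \textsc{Pacheco}, \textsc{Stevenson} and \textsc{Zalesskii} \cite{psz} proposed that its sufficiently deep normal subgroups nevertheless look like those of a free profinite group. The purpose of this note is to prove this by one construction with finite groups.

Subgroups of profinite groups are closed and homomorphisms are continuous. Countable rank means rank $\aleph_0$, and $\Fo$ is the free profinite group of that rank. For a finite simple group $S$, we write $M_S(\Pi)$ for the intersection of the kernels of all epimorphisms $\Pi\to S$. As in \cite{psz}, we put $P_g(C)=\bigcap\pi_1(Z)$, where $Z$ runs through the connected cyclic \'etale $p$-covers of $C$ whose smooth compactification has genus at least $g$. Our arguments apply whether these covers are taken to have degree $p$ or degree a power of $p$.

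\begin{theorem}\label{main}
Let $N$ be a normal subgroup of $\pi_1(C)$ contained in $P_g(C)$ for some $g$.
\begin{enumerate}
\item $N$ is a normal subgroup of a free profinite group of countable rank. Indeed, $P_g(C)\cong\Fo$.
\item $N$ is isomorphic to a characteristic subgroup of $\Fo$ if and only if $N/M_S(N)$ is trivial or infinite for each non-abelian finite simple group $S$. This holds if $N$ is characteristic in $P_g(C)$. It also holds if $N$ is fully invariant in $\pi_1(C)$, that is, stable under all endomorphisms.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The proper open subgroups of such an $N$ are all isomorphic to $\Fo$.
\end{corollary}

This statement differs from \cite[Theorem 1.1]{psz} in two respects, and in both the printed statement is false.

The first concerns the hypothesis. The theorem in \cite{psz} assumes that $\pi_1(C)/N$ has an infinitely generated \textsc{Sylow} $p$-subgroup. The arXiv text, having just defined $P_g(C)$, then adds the empty condition $N\le\pi_1(C)$. We read this as $N\le P_g(C)$. \textsc{Bary-Soroker} and \textsc{Kumar} \cite[\S1]{bk} record that the original argument has a gap, which can be repaired under precisely this assumption. The assumption implies the \textsc{Sylow} condition (Remark \ref{sylow}), and the \textsc{Sylow} condition alone is not sufficient (Example \ref{exline}).

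The second concerns characteristic subgroups. It is asserted in \cite{psz} that if $N$ is characteristic in $\pi_1(C)$, then it is isomorphic to a characteristic subgroup of $\Fo$. Example \ref{exchar} disproves this, even for $N\le P_g(C)$. Item (2) of the theorem takes its place. A special case of the fully invariant statement, for curves of genus greater than one and kernels of maximal pro-$\mathfrak C$ quotients with $\mathfrak C$ extension closed, is stated in the sequel \cite{psz2}.

The most direct route to item (1) in the literature goes through the freeness of $P_g(C)$, which is due to \textsc{Kumar} \cite{ku1,ku2} and was proved again in \cite{bk}. These papers, like \cite{psz}, divide embedding problems into two kinds. For quasi-$p$ kernels they quote a theorem of \textsc{Pop} \cite[Theorem B]{po}. The main work concerns kernels of order prime to $p$. There one realizes the kernel over an \textsc{Artin--Schreier} curve of large genus, patches it to the given cover over $k[[t]]$, and specializes. The solution is then carried down to the subgroup by \textsc{Melnikov}'s theory or by a diamond argument.

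We also quote \textsc{Pop}'s theorem, which is deep, but we need no construction for the second kind of kernel. An arbitrary finite kernel is a quotient of the commutator subgroup of a quasi-$p$ group, compatibly with the given action. One application of \textsc{Pop}'s theorem therefore solves the embedding problem. Besides this, item (1) uses only projectivity, \textsc{Iwasawa}'s criterion, and an elementary comparison of $P_g(C)$ with the normal subgroups of index $p$.

The tools have a history. The twisted wreath product and its evaluation map come from \textsc{Haran}'s proof of the diamond theorem \cite{haran} (\emph{cf.} \cite{bhh}), and they are also used in \cite{bk}. Reaching a commutator subgroup through wreath products goes back to \textsc{Kuyk} \cite{kuyk}. Closest in spirit is the work of \textsc{Jarden} \cite{ja}. He deduced from \textsc{Abhyankar}'s conjecture, by group theory, the theorem of \textsc{Harbater} and \textsc{Stevenson} \cite{hs} that a finite embedding problem for $\pi_1(C)$ becomes properly solvable on some open subgroup. That result does not say that the open subgroup contains $P_g(C)$. The step added here is to adjoin a factor $(\bbz/p\bbz)^2$ to the top of the wreath product and to keep only its normal closure as kernel.

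Section 2 collects the background, Section 3 constructs the finite groups, and Section 4 solves the embedding problem. Theorem \ref{main} is deduced in Section 5. The Appendix contains the two counterexamples and is not needed for the proofs.

\section{Profinite group theory}

For a profinite group $\Pi$, let $\Pi'$ be its closed commutator subgroup and put $M_p(\Pi)=M_{\bbz/p\bbz}(\Pi)$. We write $[x,y]=xyx^{-1}y^{-1}$. A finite group is \emph{quasi-$p$} if it is generated by elements of $p$-power order.

\begin{definition}
A \emph{finite embedding problem} for $\Pi$ is a pair of epimorphisms $(\psi:\Pi\to G,\ \alpha:\Gamma\to G)$ with $\Gamma$ finite. Its \emph{kernel} is $\Ker(\alpha)$. A \emph{proper solution} is an epimorphism $\Psi:\Pi\to\Gamma$ with $\alpha\Psi=\psi$. The group $\Pi$ is \emph{projective} if homomorphisms from $\Pi$ lift along all epimorphisms of profinite groups.
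\end{definition}

Subgroups of projective groups are projective \cite[Proposition 22.4.7]{fj}. We recognize free groups by \textsc{Iwasawa}'s criterion \cite[\S24.8]{fj}.

\begin{theorem}\label{iwasawa}
A second countable profinite group for which every finite embedding problem has a proper solution is isomorphic to $\Fo$.
\end{theorem}

\subsection{The fundamental group}
The group $\Pi=\pi_1(C)$ has the following properties.
\begin{itemize}
\item[(a)] $\Pi$ is second countable.
\item[(b)] $\Pi$ is projective.
\item[(c)] Every finite embedding problem for $\Pi$ with quasi-$p$ kernel has a proper solution.
\end{itemize}
Property (a) holds because $k(C)$ is countable. Property (b) holds because $\Pi$ has cohomological dimension at most one \cite[Proposition 1]{se}. Property (c) is \textsc{Pop}'s theorem \cite[Theorem B]{po} (\emph{cf.} \cite[Corollary 4.6]{ha}).

\begin{lemma}\label{pg}
For every $g$ we have $\pi_1(C)'\le P_g(C)\le M_p(\pi_1(C))$.
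\end{lemma}

\begin{proof}
The first inclusion holds because the covers defining $P_g(C)$ are abelian. By \textsc{Artin--Schreier} theory, every homomorphism $\pi_1(C)\to\bbz/p\bbz$ is the character $\chi_f$ of an equation $z^p-z=f$ with $f\in k[C]$, and $\chi_f$ is additive in $f$. We must show that $\chi_f$ vanishes on $P_g(C)$.

Fix a point $\xi$ at infinity of $C$, and let $m$ be a large integer prime to $p$. By \textsc{Riemann--Roch}, some $h\in k[C]$ has a pole of order exactly $m$ at $\xi$. As $m$ is large, so does $f+h$. The \'etale covers of $C$ defined by $h$ and $f+h$ are thus connected, and by \textsc{Riemann--Hurwitz} they have genus at least $(p-1)(m-1)/2\ge g$. Hence $\chi_f=\chi_{f+h}-\chi_h$ vanishes on $P_g(C)$.
\end{proof}

The rest of the proof is group theory, and its core is the following result.

\begin{theorem}\label{key}
Let $\Pi$ be a profinite group satisfying \textup{(a)}, \textup{(b)} and \textup{(c)}. Then every subgroup $L$ with $\Pi'\le L\le M_p(\Pi)$ is isomorphic to $\Fo$.
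\end{theorem}

\section{A family of quasi-$p$ groups}

\subsection{The construction}\label{constr}
Suppose we are given finite groups $B\le A$ and $H\trianglelefteq\Gamma$, and a homomorphism $\gamma:B\to\Gamma$. Let $V=\langle\sigma\rangle\times\langle\tau\rangle\cong(\bbz/p\bbz)^2$, and regard $A$ and $V$ as subgroups of $A\times V$. The set
\[
I=\{f:A\times V\to H\mid f(bx)=\gamma(b)f(x)\gamma(b)^{-1}\text{ for all }b\in B,\ x\in A\times V\}
\]
is a group under pointwise multiplication. Form the twisted wreath product
\[
W=I\rtimes(A\times V),\qquad (yfy^{-1})(x)=f(xy)\quad(x,y\in A\times V),
\]
with its projections $\pr_A:W\to A$ and $\pr_V:W\to V$. For $b\in B$ we have $(bfb^{-1})(1)=f(b)=\gamma(b)f(1)\gamma(b)^{-1}$. Therefore
\[
\varepsilon:I\rtimes B\longrightarrow\Gamma,\qquad \varepsilon(fb)=f(1)\gamma(b),
\]
is a homomorphism.

Let $Q$ be the normal closure of $V$ in $W$. It is generated by elements of order $p$, so it is quasi-$p$. It lies in $\Ker(\pr_A)=IV$, so $QA=Q\rtimes A$. Since $V$ is abelian, $Q'\le I$.

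\begin{lemma}\label{comm}
$\varepsilon(Q')=H$.
\end{lemma}

\begin{proof}
Clearly $\varepsilon(Q')\le\varepsilon(I)\le H$. Given $h\in H$, define $f\in I$ by $f(b)=\gamma(b)h\gamma(b)^{-1}$ for $b\in B$ and $f(x)=1$ for $x\notin B$. The element $u=[f,\sigma]$ lies in $Q\cap I$, and $u(x)=f(x)f(x\sigma)^{-1}$. As $\tau\in Q$, we have $[u,\tau]\in Q'$. None of $\sigma$, $\tau$, $\tau\sigma$ belongs to $B$, so
\[
\varepsilon([u,\tau])=u(1)u(\tau)^{-1}=f(1)f(\sigma)^{-1}f(\tau\sigma)f(\tau)^{-1}=h.\qedhere
\]
\end{proof}

\section{Solving the embedding problem}

\begin{proof}[Proof of Theorem \ref{key}]
By (a) and Theorem \ref{iwasawa}, it is enough to find a proper solution of an arbitrary finite embedding problem
\[
\xymatrix{&L\ar@{>>}[d]^{\psi}\\ \Gamma\ar@{>>}[r]^{\alpha}&G.}
\]
Put $H=\Ker(\alpha)$. By (b) the group $L$ is projective, so there is a homomorphism $\psi_0:L\to\Gamma$ with $\alpha\psi_0=\psi$. Choose an open normal subgroup $K$ of $\Pi$ with $K\cap L\le\Ker(\psi_0)$. Let $\varphi:\Pi\to A=\Pi/K$ be the quotient map and put $B=\varphi(L)$. Then $\psi_0=\gamma\circ\varphi_{|L}$ for a homomorphism $\gamma:B\to\Gamma$.

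Apply the construction of \ref{constr} to these data. Since $Q$ is quasi-$p$, property (c) gives an epimorphism
\[
\lambda:\Pi\twoheadrightarrow Q\rtimes A\le W\qquad\text{with}\qquad\pr_A\circ\lambda=\varphi .
\]

The homomorphism $\pr_V\circ\lambda$ is trivial on $L$, because $L\le M_p(\Pi)$. For $x\in L$ we can thus write $\lambda(x)=f_x\,\varphi(x)$ with $f_x\in I$ and $\varphi(x)\in B$. Hence the homomorphism $\Psi=\varepsilon\circ\lambda_{|L}:L\to\Gamma$ is defined. It satisfies $\Psi(x)=f_x(1)\psi_0(x)$ with $f_x(1)\in H$, so $\alpha\Psi=\psi$.

On the other hand $L\ge\Pi'$, so $\lambda(L)\ge(Q\rtimes A)'\ge Q'$. By Lemma \ref{comm}, $\Psi(L)$ contains $H$. Since also $\alpha(\Psi(L))=G$, the map $\Psi$ is surjective.
\end{proof}

\section{Proof of Theorem \ref{main} and consequences}

From now on $\Pi=\pi_1(C)$.

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(1)}]
Lemma \ref{pg} and Theorem \ref{key} give $P_g(C)\cong\Fo$. The group $N$ is normal in $\Pi$, hence in $P_g(C)$.
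\end{proof}

For the remaining statements we use two classical facts about $\Fo$. The first is the theorem of \textsc{Lubotzky} and \textsc{van den Dries} \cite[Proposition 24.10.3]{fj}. The second is part of \textsc{Melnikov}'s classification \cite[Theorems 8.5.4, 8.6.11 and 8.10.3, Corollary 8.6.4]{rz}. The condition in it holds automatically for abelian $S$.

\begin{theorem}\label{classical}
Let $N$ be a normal subgroup of $\Fo$.
\begin{enumerate}
\item Each proper open subgroup of $N$ is isomorphic to $\Fo$.
\item $N$ is isomorphic to a characteristic subgroup of $\Fo$ if and only if $N/M_S(N)$ is trivial or infinite for each non-abelian finite simple group $S$.
\end{enumerate}
\end{theorem}

Corollary \ref{cor} follows at once. Recall also that, for $S$ non-abelian simple, $N/M_S(N)$ is a direct power of $S$, and that a normal subgroup of such a power is the product of some of the factors \cite[\S8.2]{rz}.

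\begin{proof}[Proof of Theorem \ref{main}\,\textup{(2)}]
The criterion follows from item (1) and Theorem \ref{classical}\,(2). The case where $N$ is characteristic in $P_g(C)\cong\Fo$ is immediate.

Let $N$ be fully invariant in $\Pi$, and suppose that $N/M_S(N)\cong S^n$ with $S$ non-abelian and $0<n<\infty$. Since $M_S(N)$ is open in $N$ and normal in $\Pi$, there is an epimorphism $\varphi:\Pi\to A$ onto a finite group with $N\cap\Ker(\varphi)=M_S(N)$. Put $H=\varphi(N)\cong S^n$ and
\[
E=\{(a_1,\dots,a_p)\in A^p\mid a_1H=\dots=a_pH\}\rtimes\bbz/p\bbz,
\]
where $\bbz/p\bbz$ permutes the coordinates cyclically. Then $E/H^p\cong A/H\times\bbz/p\bbz$.

The kernel $H^p\rtimes\bbz/p\bbz$ of $E\to A/H$ is quasi-$p$. Indeed, modulo the normal closure of $\bbz/p\bbz$, the $p$ commuting copies of $H$ have the same image. That image is abelian, hence trivial since $H$ is perfect. By (c), the map $\Pi\to A/H$ lifts to an epimorphism $\lambda:\Pi\to E$. As $N\le M_p(\Pi)$ and $\varphi(N)=H$, we have $\lambda(N)\le H^p$.

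Let $\delta:A\to E$ be the diagonal embedding. By (b) there is an endomorphism $e$ of $\Pi$ with $\lambda e=\delta\varphi$. Full invariance gives $\lambda(N)\ge\lambda(e(N))=\delta(H)$. So $\lambda(N)$ is a normal subgroup of $H^p\cong S^{np}$ that projects onto every simple factor, and therefore equals $H^p$. This contradicts $N/M_S(N)\cong S^n$.
\end{proof}

Taking $L=\Pi'$ in Theorem \ref{key}, we also recover the main theorem of \textsc{Kumar}'s paper \cite{ku1}.

\begin{corollary}
$\pi_1(C)'\cong\Fo$.
\end{corollary}

\begin{remark}\label{sylow}
By (c), every $(\bbz/p\bbz)^n$ is a quotient of $\Pi$, so $\Pi/M_p(\Pi)$ is an infinite elementary abelian pro-$p$ group. If $N\le P_g(C)$, then by Lemma \ref{pg} each \textsc{Sylow} $p$-subgroup of $\Pi/N$ maps onto this group, and so is infinitely generated. This is why no \textsc{Sylow} condition appears in Theorem \ref{main}.
\end{remark}

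\section{Appendix}

The first example shows that the hypothesis $N\le P_g(C)$ cannot be replaced by the \textsc{Sylow} condition. It is adapted from \textsc{Kumar}'s example of a non-free normal subgroup \cite[\S3]{ku2}.

\begin{example}\label{exline}
Let $C=\bba^1$ with coordinate $x$. Let $U_n\trianglelefteq\Pi$ correspond to the \'etale cover $y^{p^n}-y=x$, whose group is the additive group of $\bbf_{p^n}$. Then $U_n\le U_m$ whenever $m$ divides $n$. Put $U=\bigcap_nU_n$, so that $\Pi/U$ is an infinite elementary abelian pro-$p$ group.

Each of these covers is again an affine line. By \textsc{Kummer} theory, $U_n$ has no quotient of prime order $l\ne p$. A homomorphism $U\to\bbz/l\bbz$ extends to an open subgroup of $\Pi$ containing $U$, and by compactness this subgroup contains some $U_n$. Thus $U$ has no quotient of order $l$, and $U\not\cong\Fo$.

Choose $N\ge U$ with $[N:U]=p$. Then $N$ is normal in $\Pi$, and $\Pi/N$ is an infinitely generated pro-$p$ group. By Theorem \ref{classical}\,(1), $N$ is not isomorphic to a normal subgroup of $\Fo$.
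\end{example}

The second example is a characteristic subgroup of $\Pi$, contained in every $P_g(C)$, that is not isomorphic to a characteristic subgroup of $\Fo$.

\begin{example}\label{exchar}
Let $p\ge7$, $C=\bbp^1\setminus\{0,1,\infty\}$ and $S=A_5$. The maximal prime-to-$p$ quotient of $\Pi$ is the free pro-prime-to-$p$ group of rank two \cite[Exp.~XIII, Corollaire 2.12]{sga1}. Since $S$ has order prime to $p$ and two generators, $T=\Pi/M_S(\Pi)$ is a finite non-trivial power of $S$.

Let $\mathcal F$ be the family of normal subgroups of $\Pi$ that map onto $T$. If $U_1,U_2\in\mathcal F$, then the image of $U_1\cap U_2\ge[U_1,U_2]$ contains $T'=T$, so $U_1\cap U_2\in\mathcal F$. By compactness, the intersection $N$ of all members of $\mathcal F$ belongs to $\mathcal F$. Automorphisms of $\Pi$ preserve $M_S(\Pi)$, hence $\mathcal F$, so $N$ is characteristic. Moreover $\Pi'\in\mathcal F$, so $N\le P_g(C)$ for all $g$. By Remark \ref{sylow}, the \textsc{Sylow} condition holds as well.

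We claim that $N/M_S(N)\cong T$. Let $R$ be the kernel of the epimorphism $N/M_S(N)\to T$. It is a product of simple factors, so $N/M_S(N)=R\times Z$, where $Z$ is the centralizer of $R$. Conjugation by $\Pi$ preserves $R$, hence $Z$, and $Z$ maps onto $T$. The preimage of $Z$ in $N$ therefore belongs to $\mathcal F$, and equals $N$ by minimality. Thus $R=1$, as claimed.

Theorem \ref{classical}\,(2) now gives the conclusion, but it can also be seen directly. If $N$ were embedded as a characteristic subgroup of $\Fo$, the kernel of the conjugation action of $\Fo$ on the finite non-abelian group $N/M_S(N)$ would be a proper open characteristic subgroup. Being open, it would contain an element of a fixed basis. Transpositions of the basis extend to automorphisms, so it would contain the whole basis, a contradiction.
\end{example}

\end{document}
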